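\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Ll}{{\mathcal L}}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\codim}{codim}

\title[Elementary factors]{Elementary factors of a rational matrix function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Complementary triangular forms, Hecke modification, McMillan degree,
Minimal factorization, NP-completeness, Quasidegree, Riccati equation,
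Steinitz lemma, Transfer function}

\subjclass[2020]{Primary 47A68; Secondary 14H60, 15A23, 15A24, 68Q17, 93B20}

\begin{document}

\begin{abstract}
Let $W$ be a rational $r\times r$ matrix function of McMillan degree $n$ with
$W(\infty)=I$. We determine the least number of functions of degree one whose
product is $W$. Bart, Kroon and Zuidwijk had done this for companion based
functions. The number exceeds $n$ by at most $(2r+1)\mu$, where $\mu$ is the
largest multiplicity of a pole or a zero. Deciding whether it equals $n$ is
NP-complete, already for triangular $2\times 2$ functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $W(z)$ be an $r\times r$ matrix of complex rational functions with
$W(\infty)=I$. Such functions form a group $G_r$. Write
$$
W(z)=I+C(z-A)^{-1}B
$$
with $A$ an operator on a vector space $X$ of the least possible dimension.
This dimension $n=\delta(W)$ is the {\em McMillan degree}. Put $Z:=A-BC$. The
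poles of $W$ are the eigenvalues of $A$, and its zeros are those of $Z$.

A function of degree $1$, that is to say $I+R/(z-\alpha)$ with $R$ of rank $1$,
is called {\em elementary}. To factor $W$ into elementary functions is to build
the linear system with transfer function $W$ out of first order systems
connected in series. At least $n$ factors are needed. For $r=1$ this many
suffice, by the fundamental theorem of algebra, but
$\left(\begin{smallmatrix}1&z^{-2}\\0&1\end{smallmatrix}\right)$
has degree $2$ and needs three. The least number of factors is the
{\em quasidegree} $\delta_q(W)$. A factorization with exactly $n$ factors is
called {\em complete}.

The subject comes from network synthesis \cite{DewildeVandewalle}. Recall that
a complete factorization exists if and only if $A$ and $Z$ have
{\em complementary triangular forms}: in some basis $A$ is upper triangular and
$Z$ is lower triangular. This is the case when $A$ is diagonalizable
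\cite{BGKV,BartHoogland}. Criteria have been found for several other special
classes of pairs, see \cite{BartHoogland,Thijsse} and the survey
\cite{ZuidwijkSurvey}. Zuidwijk \cite{Zuidwijk} showed that the quasidegree is
always finite and at most $2n-1$. More precisely, it is at most $2n$ minus the
number of Jordan blocks of $A$.

Much more is known for {\em companion based} functions, those for which $A$ and
$Z$ are companion matrices in a common basis. Bart and Kroon
\cite{BartKroon1,BartKroon2} found that their complete factorization is
governed by the two machine flow shop problem of scheduling theory. Bart, Kroon
and Zuidwijk \cite{BKZ} then obtained their quasidegree from the optimal
makespan, which Johnson's rule computes quickly. This theory makes up Part III
of the monograph \cite{BGKR}. It leaves two questions for a general $W$: what
is the quasidegree, and is there still an efficient test for complete
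factorization? To our knowledge neither has been answered, and we answer both
here.

The difficulty is that a product of more than $n$ factors has poles and zeros
which cancel, and these are not visible in $X$. We'll view a factorization as a
chain of trivial vector bundles on $\pp^1$ related by Hecke modifications.
Invariant flags for $A$ and $Z$ also give chains of bundles, though not usually
of trivial ones. Modifications at distinct points can be made in any order. So
a few auxiliary ones, made at the beginning and undone at the end, can correct
all the members of the chain together. The number required depends only on the
worst member.

For subspaces $M,N\subset X$ define the {\em defect}
$$
\dft(M,N):=\dim (M\cap N)+\codim (M+N),
$$
and define the {\em width}
\begin{equation}
\label{width}
w(A,Z):=\min_{M_{\cdot},N_{\cdot}}\;\;\min_{|d|\leq n}\;\;\max_{i-j=d}\;
\dft(M_i,N_j).
\end{equation}
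Here $0=M_0\subset\cdots\subset M_n=X$ runs over the complete flags invariant
under $A$, and $X=N_0\supset\cdots\supset N_n=0$ over those invariant under
$Z$, while $d$ is an integer.

\begin{theorem}
\label{maintheorem}
Suppose $W\in G_r$ has McMillan degree $n\geq 1$.
\begin{enumerate}
\item
The quasidegree is $\delta_q(W)=n+w(A,Z)$.
\item
If $\mu$ is the largest algebraic multiplicity of an eigenvalue of $A$ or $Z$,
then $\delta_q(W)\leq n+(2r+1)\mu$.
\item
Given $W$ with coefficients in $\qq$ and an integer $m$, it is NP-complete to
decide whether $\delta_q(W)\leq m$. For each $\epsilon>0$ it is NP-hard to
distinguish $\delta_q(W)=n$ from $\delta_q(W)\geq n+n^{1-\epsilon}$, even for
upper triangular $2\times 2$ functions whose poles and zeros are integers.
\end{enumerate}
\end{theorem}

The excess over $n$ in part (2) doesn't depend on $n$. For example, take a
$2\times 2$ function for which each eigenvalue of $A$ and of $Z$ has a single
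Jordan block, of size $2$. The earlier bound is $3n/2$ and ours is $n+10$. The
linear growth in each of $r$ and $\mu$ is necessary, although we don't know the
best constant.

Part (3) says that, unless $\mathrm{P}=\mathrm{NP}$, the efficient criterion of
the companion based case has no extension even to $r=2$. Likewise the existence
of complementary triangular forms is NP-complete for pairs with $A-Z$ of rank
at most $2$, whereas two companion matrices differ in rank at most $1$.

Two neighboring problems turn out to be NP-complete as well (Theorem
\ref{others}). One is whether a system is a series connection of two smaller
ones whose degrees add up to its own. The other is whether a matrix equation
$T^2+P_1T+P_0=0$, or an algebraic Riccati equation, has a complex solution.

\section{Lattices and realizations}

A function $W$ can be recorded by a vector bundle on $\pp^1$ with a rational
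trivialization, or by a realization. We'll need to go back and forth between
the two. The dictionary is classical in substance
\cite{Fuhrmann,MartinHermann}, and for spectral subspaces Proposition
\ref{dictionary} corresponds to the computation of Wiener-Hopf indices in
\cite{BGK}. The proofs are short, so we include them.

\subsection{Lattices}

Put $O:=\cc[z]$ and $K:=\cc(z)$. Let $K_-\subset K^r$ be the space of vectors
vanishing at infinity, so that $K^r=O^r\oplus K_-$. A {\em lattice} is a
finitely generated $O$-submodule $L\subset K^r$ of rank $r$. It is determined
by its localizations $L_{\gamma}$ for $\gamma\in\cc$. These are equal to
$O_{\gamma}^r$ except at finitely many points, where they may be prescribed
independently.

Let $E(L)$ be the vector bundle on $\pp^1$ given by $L$ on the affine line, and
whose stalk at infinity consists of the vectors regular there. The cohomology
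groups of $E(L)(-1)$ are
$$
H^0(L):=L\cap K_-,\qquad H^1(L):=K^r/(L+K_-).
$$
Denote their dimensions by $h^0(L)$ and $h^1(L)$. If
$E(L)\cong\bigoplus\Oo(k_i)$ then
\begin{equation}
\label{splitting}
h^0(L)=\sum k_i^+,\qquad h^1(L)=\sum (-k_i)^+,\qquad h^0(L)-h^1(L)=\deg L,
\end{equation}
where $k^+:=\max(k,0)$ and $\deg L:=\deg E(L)$. Call $L$ {\em trivial} if
$h^0(L)=h^1(L)=0$, in other words if $K^r=L\oplus K_-$.

\begin{lemma}
\label{trivial}
If $W\in G_r$ then $WO^r$ is trivial. If $L$ is trivial, there is a unique
$W\in G_r$ with columns in $L$, and $L=WO^r$.
\end{lemma}
\begin{proof}
The first statement holds because $WK_-=K_-$. If $L$ is trivial, each standard
basis vector is congruent modulo $K_-$ to a unique element of $L$. These are
the columns of $W$. The inclusion $WO^r\subset L$ is an equality since both are
complements to $K_-$.
\end{proof}

\subsection{Realizations}
\label{realizations}

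We use Kalman's theorem in the following form \cite{BGKR}. Suppose
$W=I+\widetilde{C}(z-\widetilde{A})^{-1}\widetilde{B}$ is a realization on a
space $\widetilde{X}$ of any dimension. Let $X_2$ be the smallest
$\widetilde{A}$-invariant subspace containing the image of $\widetilde{B}$, and
$X_1$ the largest $\widetilde{A}$-invariant subspace of
$X_2\cap\ker\widetilde{C}$. Then the induced realization on $X_2/X_1$ is
minimal, and any two minimal realizations are isomorphic. Note that $X_1$ and
$X_2$ are also invariant under
$\widetilde{Z}:=\widetilde{A}-\widetilde{B}\widetilde{C}$.

\begin{remark}
\label{anypair}
Any two $n\times n$ matrices $A,Z$ with no common eigenvalue come from a
minimal realization, namely $W=I+(z-A)^{-1}(A-Z)\in G_n$. Indeed $X_1=0$ since
$C=I$, and $X/X_2=0$ since $A$ and $Z$ induce the same operator on it.
\end{remark}

Now fix a minimal realization of $W$. The map $x\mapsto C(z-A)^{-1}x$ from $X$
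to $K_-$ is injective. The map
$$
\rho:O^r\rightarrow X,\qquad \rho\Big(\sum y_kz^k\Big):=\sum Z^kBy_k
$$
is surjective, because a $Z$-invariant subspace containing the image of $B$ is
$A$-invariant. Let $\Lambda$ be the space of vectors $v=y+C(z-A)^{-1}x$ with
$y\in O^r$ and $x\in X$. For such a vector put
$$
\pi(v):=x,\qquad \zeta(v):=x-\rho(y).
$$
The identity $zv=(zy+Cx)+C(z-A)^{-1}Ax$ shows that $\Lambda$ is a lattice, that
$\pi(zv)=A\pi(v)$, and that $\zeta(zv)=Z\zeta(v)$. Hence $(\pi,\zeta)$ is a
surjection of $O$-modules from $\Lambda$ to $(X,A)\oplus(X,Z)$.

An {\em invariant pair} $(M,N)$ consists of an $A$-invariant subspace $M$ and a
$Z$-invariant subspace $N$. It defines a lattice
$$
L(M,N):=\{v\in\Lambda:\ \pi(v)\in M,\ \zeta(v)\in N\},
$$
with $L(M,N)/L(0,0)\cong M\oplus N$. The localization of $L(M,N)$ at $\gamma$
depends only on the parts of $M$ and $N$ in the generalized eigenspaces for
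$\gamma$.

\begin{proposition}
\label{dictionary}
We have $L(0,X)=O^r$ and $L(X,0)=WO^r$. For any invariant pair,
$$
H^0(L(M,N))\cong M\cap N,\qquad H^1(L(M,N))\cong X/(M+N).
$$
\end{proposition}
\begin{proof}
A vector $v\in\Lambda$ lies in $K_-$ when $y=0$, and then
$\pi(v)=\zeta(v)=x$. This gives $H^0$. The image of $L(M,N)$ in
$K^r/K_-=O^r$ is $\rho^{-1}(M+N)$, which gives $H^1$. The equality $L(0,X)=O^r$
is clear. The lattice $L(X,0)$ is trivial by the formulas just proved. It
contains $We=e+C(z-A)^{-1}Be$ for every $e\in\cc^r$, so it is $WO^r$ by Lemma
\ref{trivial}.
\end{proof}

We abbreviate $h^i(M,N):=h^i(L(M,N))$. Thus $\dft=h^0+h^1$.

\begin{corollary}
\label{onestep}
Suppose $W',W''\in G_r$, and that $W'O^r$ and $W''O^r$ contain a common lattice
of codimension $1$. Then $(W')^{-1}W''$ is elementary or equal to $I$.
\end{corollary}
\begin{proof}
The proposition gives $\delta(W)=\dim WO^r/(WO^r\cap O^r)$ for any $W\in G_r$.
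Apply this to $W=(W')^{-1}W''$.
\end{proof}

\subsection{Hecke modifications}

Suppose $L_{\gamma}=O_{\gamma}^r$. Given a nonzero linear form $\xi$ on
$\cc^r$, the {\em lowering modification} at $\gamma$ replaces this localization
by $\{v\in O^r_{\gamma}:\xi(v(\gamma))=0\}$. Given a nonzero vector $\eta$, the
{\em raising modification} replaces it by
$O_{\gamma}^r+O_{\gamma}(z-\gamma)^{-1}\eta$. The other localizations are left
alone. The degree changes by $-1$ and $+1$ respectively, and modifications at
distinct points commute.

\begin{lemma}
\label{generic}
Let $\Ll$ be a finite set of lattices, all equal to $O^r$ away from a finite
set $\Sigma$. There is a lowering modification, at a point not in $\Sigma$,
that decreases $h^0$ by $1$ for every $L\in\Ll$ with $h^0(L)>0$. There is also
a raising modification, at a point not in $\Sigma$, that decreases $h^1$ by $1$
for every $L\in\Ll$ with $h^1(L)>0$.
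\end{lemma}
\begin{proof}
Choose a nonzero $v_L\in H^0(L)$ whenever there is one. Take
$\gamma\notin\Sigma$ where no $v_L$ vanishes, and $\xi$ with all
$\xi(v_L(\gamma))\neq 0$. This proves the first statement. By Serre duality
$h^1(E(-1))=h^0(E^{\vee}(-1))$. Raising $E$ at $(\gamma,\eta)$ is dual to
lowering $E^{\vee}$ at $(\gamma,\eta)$, so the second statement is the first
one for the dual lattices.
\end{proof}

\section{The number of factors}

In this section we prove part (1) of Theorem \ref{maintheorem}. For flags as in
\eqref{width} we have
\begin{equation}
\label{index}
h^0(M_i,N_j)-h^1(M_i,N_j)=i-j.
\end{equation}
The set of $(i,j)$ with $0\leq i,j\leq n$ and $i-j=d$ will be called the
{\em diagonal} $d$.

\subsection{Straightening a path}

A {\em path} is a sequence of invariant pairs $(M^t,N^t)$ going from $(0,X)$ to
$(X,0)$, in which $M^t$ increases and $N^t$ decreases, each by at most one
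dimension per step. The following observation lets us estimate the width using
any path.

\begin{lemma}
\label{straighten}
Let $p,q$ be integers. If $h^0\leq p$ and $h^1\leq q$ all along some path, then
$w(A,Z)\leq p+q$.
\end{lemma}
\begin{proof}
The subspaces occurring in the path form complete flags $M_{\cdot}$ and
$N_{\cdot}$. Put $d:=p-q$. The diagonal $n$ consists of the pair $(X,X)$, of
defect $n$, so there is nothing to prove if $|d|>n$. Otherwise take $(i,j)$ on
the diagonal $d$. By \eqref{index} the inequalities $h^0(M_i,N_j)\leq p$ and
$h^1(M_i,N_j)\leq q$ are equivalent. The path contains $(M_i,N_{j'})$ for some
$j'$. If $N_j\subset N_{j'}$ the first inequality holds, and if
$N_j\supset N_{j'}$ the second one does. Therefore
$\dft(M_i,N_j)\leq p+q$.
\end{proof}

\begin{proposition}
\label{lower}
If $W$ is a product of $m$ elementary functions then $m\geq n+w(A,Z)$.
\end{proposition}
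\begin{proof}
Write the $k$-th factor as $I+c_k(z-\alpha_k)^{-1}b_k$, with $c_k$ a column and
$b_k$ a row. The product has a realization on $\widetilde{X}=\cc^m$ in which
$\widetilde{B}$ has rows $b_k$ and $\widetilde{C}$ has columns $c_k$. The
matrix $\widetilde{A}$ is upper triangular, with diagonal entries $\alpha_k$
and entries $b_kc_l$ for $k<l$. Then $\widetilde{Z}$ is lower triangular. So
the complementary subspaces
$$
\widetilde{M}^t:=\langle e_1,\ldots,e_t\rangle,\qquad
\widetilde{N}^t:=\langle e_{t+1},\ldots,e_m\rangle
$$
are invariant under $\widetilde{A}$ and $\widetilde{Z}$ respectively.

Identify $X$ with $X_2/X_1$ as in subsection \ref{realizations}. Put
$p:=\dim X_1$ and $q:=\codim X_2$, so $m=n+p+q$. The images $M^t$ and $N^t$ in
$X$ of $\widetilde{M}^t\cap X_2$ and $\widetilde{N}^t\cap X_2$ form a path. The
direct sum
$$
Y:=(\widetilde{M}^t\cap X_2)\oplus(\widetilde{N}^t\cap X_2)\subset X_2
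$$
has dimension at least $m-2q$, hence codimension at most $q$ in $X_2$. Thus
$Y\rightarrow X$ has kernel of dimension at most $p$ and cokernel of dimension
at most $q$. It is the composition of a surjection $Y\rightarrow M^t\oplus N^t$
with the sum map. It follows that $h^0(M^t,N^t)\leq p$ and
$h^1(M^t,N^t)\leq q$. Now apply Lemma \ref{straighten}.
\end{proof}

\subsection{Construction of a factorization}

\begin{proposition}
\label{upper}
The function $W$ is a product of at most $n+w(A,Z)$ elementary functions.
\end{proposition}
\begin{proof}
Choose flags and a diagonal $d$ attaining $w=w(A,Z)$. By \eqref{index},
$p:=(w+d)/2$ and $q:=(w-d)/2$ are nonnegative integers, and
$h^0(M_i,N_j)\leq p$ on this diagonal.

We first choose lowering modifications $D_1,\ldots,D_p$ and then raising
modifications $U_1,\ldots,U_q$, at distinct points that are not eigenvalues of
$A$ or $Z$. Each is chosen by Lemma \ref{generic}, applied to all the lattices
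obtained from the $L(M_i,N_j)$ by any subset of the earlier modifications. They
have the following property.
\begin{itemize}
\item[($\ast$)]
If $L=L(M_i,N_j)$ has degree $p'-q'$ and $h^0(L)\leq p'$, then applying any
$p'$ of the $D_k$ and any $q'$ of the $U_k$ to $L$ gives a trivial lattice.
\end{itemize}
To see this, apply them in the order in which they were chosen. After the
lowering modifications $h^0=0$ and the degree is $-q'$, so $h^1=q'$. The
raising modifications then bring both $h^1$ and the degree to $0$.

Put $m:=n+p+q$. Starting from $L(M_0,N_0)=O^r$, consider two lists of $m$ moves
each:
\begin{itemize}
\item
apply $U_1,\ldots,U_q$; pass successively to $M_1,\ldots,M_n$; undo
$D_1,\ldots,D_p$;
\item
apply $D_1,\ldots,D_p$; pass successively to $N_1,\ldots,N_n$; undo
$U_1,\ldots,U_q$.
\end{itemize}
A move of the first list enlarges the lattice by one dimension, and a move of
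the second shrinks it by one dimension. Each modification is undone at a
strictly later position than the one where it is applied. So we may define
$L_t$ to be the result of the first $t$ moves of both lists. Then $L_0=O^r$ and
$L_m=WO^r$. The result of $t-1$ moves of the first list and $t$ of the second
has codimension $1$ in both $L_{t-1}$ and $L_t$.

The lattice $L_t$ is obtained from some $L(M_i,N_j)$ by $p'$ of the $D_k$ and
$q'$ of the $U_k$. It has degree $0$, so $i-j=p'-q'$. Let us check that
$h^0(M_i,N_j)\leq p'$.
\begin{itemize}
\item If $i=0$ or $j=n$ then $h^0=0$.
\item If $i=n$ or $j=0$ then $h^1=0$, so $h^0=p'-q'$.
\item
Otherwise $i=t-q$ and $j=t-p$ lie strictly between $0$ and $n$. Then $(i,j)$ is
on the diagonal $d$, and all the $D_k$ have been applied and none undone. So
$h^0\leq p=p'$.
\end{itemize}
By ($\ast$) every $L_t$ is trivial. Write $L_t=W_tO^r$ with $W_t\in G_r$, so
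$W_0=I$ and $W_m=W$. By Corollary \ref{onestep},
$$
W=(W_0^{-1}W_1)(W_1^{-1}W_2)\cdots(W_{m-1}^{-1}W_m)
$$
is the required factorization.
\end{proof}

Propositions \ref{lower} and \ref{upper} together give part (1) of Theorem
\ref{maintheorem}.

\subsection{First consequences}

\begin{corollary}
The quasidegree depends only on the pair $(A,Z)$. In particular, adding inputs
and outputs doesn't help: $\delta_q(W\oplus I)=\delta_q(W)$.
\end{corollary}

The diagonal $n-1$ always has defect $n-1$, which is Zuidwijk's bound. We can
now say exactly when it is attained.

\begin{corollary}
\label{extremal}
We have $\delta_q(W)=2n-1$ if and only if $A$ and $Z$ each have a single Jordan
block, and have the same invariant subspaces.
\end{corollary}
\begin{proof}
From $h^0(M_i,N_j)\leq\min(i,n-j)$ and \eqref{index} we get
$$
\dft(M_i,N_j)\leq\min(i+j,\,2n-i-j),
$$
with equality exactly when one of the two subspaces contains the other. Every
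diagonal has a point with $i+j\in\{n-1,n\}$. So the stated condition implies
$w=n-1$.

Suppose conversely that $w=n-1$. Take any flags and any $i$. The defects on the
diagonal $2i-n$ have the parity of $n$, so one of them equals $n$. This can
only happen at $(i,n-i)$, and it means that $M_i=N_{n-i}$. Thus every invariant
flag of $A$ coincides with every invariant flag of $Z$. Each operator then has
just one invariant flag, hence just one Jordan block.
\end{proof}

\section{Reordering the poles and zeros}

We now look for a path of small defect, by treating the poles and zeros one
point at a time in a good order. For diagonal $W$ the splitting types along
such a path are partial sums of vectors in $\zz^r$ with total $0$. The Steinitz
lemma says that some order keeps these sums bounded, a fact with well-known
uses for flow shops \cite{Sevastjanov}. We'll adapt the proof of that lemma by
Grinberg and Sevast'yanov \cite{GrinbergSevastyanov}. In general there are
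infinitely many subbundles to control. The argument that gives uniqueness of
the Harder-Narasimhan filtration will show that only $r$ of them matter at a
time.

\subsection{A polytope of partial modifications}

Let $\gamma_1,\ldots,\gamma_k$ be the distinct points that are poles or zeros
of $W$. Let $a_s,b_s\leq\mu$ be the algebraic multiplicities of $\gamma_s$ for
$A$ and $Z$. For $S\subset\{1,\ldots,k\}$ let $M_S$ be the sum of the
generalized eigenspaces of $A$ with $s\in S$, and $N_S$ the sum of those of $Z$
with $s\notin S$. The lattice $L_S:=L(M_S,N_S)$ agrees with $WO^r$ at the
$\gamma_s$ for $s\in S$, and with $O^r$ elsewhere.

For a $K$-subspace $F\subset K^r$, let $\deg_FL$ be the degree of the subbundle
$E_F\subset E(L)$ with generic fiber $F$. Then
\begin{equation}
\label{maxdeg}
h^0(L)=\max_F\,\deg_FL,\qquad h^1(L)=\max_F\,(\deg_FL-\deg L).
\end{equation}
Indeed $h^0(L)\geq h^0(E_F(-1))\geq\deg_FL$, with equality for the sum of the
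positive summands in \eqref{splitting}. Also $E_F\cap E_{F'}=E_{F\cap F'}$, and
$E_F+E_{F'}$ is a subsheaf of full rank in $E_{F+F'}$, so
\begin{equation}
\label{supermodular}
\deg_FL+\deg_{F'}L\leq\deg_{F\cap F'}L+\deg_{F+F'}L.
\end{equation}

Adding $s$ to $S$ enlarges the lattice by $a_s$ dimensions and then shrinks it
by $b_s$ dimensions, all at the point $\gamma_s$. So it changes $\deg_FL_S$ by
an integer $c_{F,s}$ independent of $S$, with
\begin{equation}
\label{coefficients}
-b_s\leq c_{F,s}\leq a_s,\qquad c_{K^r,s}=a_s-b_s.
\end{equation}
Define affine functions on the cube $[0,1]^k$ by
$$
\varphi_F(x):=\deg_FO^r+\sum_sc_{F,s}x_s.
$$
The value at the vertex ${\bf 1}_S$ is $\deg_FL_S$. Since \eqref{supermodular}
holds at all the vertices, the $\varphi_F$ satisfy the same inequality on the
whole cube. Put $\psi(f):=f(r-f)/r^2$, and
$$
\Pi:=\{x\in[0,1]^k:\ \varphi_{K^r}(x)=0,\ \
\varphi_F(x)\leq\psi(\dim F)\mbox{ for all }F\}.
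$$
The $\varphi_F$ have bounded integer coefficients and integer constant terms
$\leq 0$. So apart from finitely many, these functions are negative on the
cube, and $\Pi$ is a polytope. It contains $(0,\ldots,0)$ and $(1,\ldots,1)$
because $O^r$ and $WO^r$ are trivial.

\begin{lemma}
\label{tight}
For $x\in\Pi$ there are at most $r$ nonzero subspaces $F$, counting $K^r$, such
that $\varphi_F(x)=\psi(\dim F)$.
\end{lemma}
\begin{proof}
If $F$ and $F'$ are two of them, \eqref{supermodular} gives
$$
\psi(\dim F)+\psi(\dim F')\leq\psi(\dim (F\cap F'))+\psi(\dim(F+F')).
$$
As $\psi$ is strictly concave, one of $F,F'$ must contain the other. So these
subspaces form a chain.
\end{proof}

\subsection{Choosing the order}

\begin{proposition}
\label{steinitz}
The points $\gamma_s$ can be ordered so that $h^0(L_S)\leq r\mu$ and
$h^1(L_S)\leq r\mu$ for every initial segment $S$.
\end{proposition}
\begin{proof}
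Call $S$ {\em good} if there is $x\in\Pi$ with $x_s=1$ for $s\in S$ and
$\sum_{s\notin S}x_s\leq r$. In that case \eqref{coefficients} gives, for all
$F$,
\begin{align*}
\deg_FL_S&\leq\varphi_F(x)+\sum_{s\notin S}b_sx_s<1+r\mu,\\
\deg_FL_S-\deg L_S&\leq\varphi_F(x)+\sum_{s\notin S}a_sx_s<1+r\mu.
\end{align*}
By \eqref{maxdeg} the stated bounds hold for good sets. The empty set is good,
so it is enough to show that a good $S\neq\{1,\ldots,k\}$ can be enlarged by
one element and remain good.

If $k-|S|\leq r+1$, any element will do, using the point $(1,\ldots,1)$.
Otherwise consider the polytope
$$
\Big\{y\in\Pi:\ y_s=1\mbox{ for }s\in S,\ \ \sum_{s\notin S}y_s=r+1\Big\}.
$$
It meets the segment from $x$ to $(1,\ldots,1)$, so it has a vertex $y$. At
most $r+1$ coordinates of $y$ lie strictly between $0$ and $1$. For if there
were more, some nonzero vector supported on them would be annihilated by the
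sum of the coordinates and by the linear parts of the at most $r$ functions in
Lemma \ref{tight}. We could then move $y$ along it in both directions.

Since $\sum_{s\notin S}y_s=r+1$, it follows that $y_s=1$ for some $s\notin S$.
The point $y$ shows that $S\cup\{s\}$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem} (2)]
Let $S\subset S'$ be consecutive initial segments. Go from $(M_S,N_S)$ to
$(M_{S'},N_S)$ and then to $(M_{S'},N_{S'})$, through invariant pairs and one
dimension at a time. On this stretch $h^1$ is largest at one of the two ends,
so it is at most $r\mu$. And $h^0$ is largest at $(M_{S'},N_S)$, where it is at
most $r\mu+\mu$. These stretches make up a path. By Lemma \ref{straighten} we
get $w(A,Z)\leq(2r+1)\mu$, and part (1) finishes the proof.
\end{proof}

\begin{remark}
The function
$\left(\begin{smallmatrix}1&z^{-\mu}\\0&1\end{smallmatrix}\right)$
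has $A=Z$ equal to one Jordan block, so its width is $\mu-1$ by Corollary
\ref{extremal}. Thus the growth in $\mu$ has to be linear.

The same is true of the growth in $r$. Take a cubic bipartite graph with $n$
edges, properly colored by $1,2,3$, and let the edges be a basis of $X$. Let
$A$ have a Jordan block at each left vertex and $Z$ a Jordan block at each
right vertex, all with different eigenvalues. Arrange that the invariant
subspaces of each block are spanned by its edges of color $\leq c$, for
$0\leq c\leq 3$. By Remark \ref{anypair} we get a function with $r=n$ and
$\mu=3$.

For an invariant pair let $P$ be the set of edges in $M$, and $Q$ the set of
edges not in $N$. The defect is $e=|P\triangle Q|$. Call a left vertex
{\em full} if its three edges are in $P$, and {\em partial} if one or two are.
Do the same for right vertices using $Q$. With subscripts denoting colors, the
number of partial vertices is $|P_1|-|P_3|+|Q_3|-|Q_1|\leq e$. An edge leaving
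the set of full vertices is in $P\triangle Q$ or meets a partial vertex, so
there are at most $4e$ of these. Every diagonal has a point with
$|P|+|Q|\in\{n-1,n\}$. There the full vertices number at least $(n-1-2e)/3$ and
are at most half of all vertices. In a family of expanders \cite{HLW} this
forces $e$, and hence the width, to be at least a fixed positive multiple of
$n$.
\end{remark}

\section{Hard instances}

This section gives the reductions, first for part (3) of Theorem
\ref{maintheorem} and then for Theorem \ref{others} below. Membership in NP
will be treated for all the problems together in Section \ref{certificates}.

\begin{hypothesis}
For questions of complexity, input matrices have entries in $\qq$, written in
binary. A rational function is given by the full lists of coefficients of its
numerator and denominator. Factors, subspaces and solutions are sought over
$\cc$.
\end{hypothesis}

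With these conventions, linear algebra over $\qq$ takes us between $W$ and a
minimal realization in polynomial time.

\begin{theorem}
\label{others}
Each of the following problems is NP-complete.
\begin{enumerate}
\item
Decide whether $A$ and $Z$ have complementary triangular forms. This remains
NP-complete when $A-Z$ has rank at most $2$.
\item
Given $r$ and $W\in G_r$, decide whether $W=W'W''$ with nonconstant
$W',W''\in G_r$ and $\delta(W')+\delta(W'')=\delta(W)$.
\item
Decide whether an algebraic Riccati equation
$$
TH_{12}T+TH_{11}-H_{22}T-H_{21}=0
$$
has a solution $T$. This remains NP-complete for the equations $T^2+P_1T+P_0=0$
whose block companion matrix has Jordan blocks of size at most $3$.
\end{enumerate}
\end{theorem}

\subsection{Triangular functions of size two}

Let $a_1,\ldots,a_{\ell}$ and $b$ be positive integers with $\sum a_i=kb$,
where $k\geq 2$. A {\em packing} is a partition of the indices into $k$ groups,
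on each of which the $a_i$ add up to $b$. The existence of a packing is
NP-complete even when the numbers are written in unary, since it contains the
problem 3-Partition \cite{GareyJohnson}. Define
$$
f:=\prod_{i=1}^{\ell}(z+i)^{a_i},\qquad g:=\prod_{j=1}^{k-1}(z-j)^b,\qquad
W:=\begin{pmatrix}z^bg/f&1/f^2\\0&(z-k)^bg/f\end{pmatrix}\in G_2.
$$
The zeros of $g$ will act like the long jobs that separate the groups in the
hardness proof for three machine flow shops \cite{GJS}.

\begin{proposition}
\label{packing}
This function has degree $n=2kb$. If there is a packing then $w(A,Z)=0$. If
there is none, and $R$ is a common divisor of $b$ and the $a_i$, then
$w(A,Z)\geq R$.
\end{proposition}
\begin{proof}
We begin by listing the lattices $L(M,N)$. Recall that the modules $(X,A)$ and
$(X,Z)$ are the quotients of $WO^2$ and of $O^2$ by $WO^2\cap O^2$. Let $d_1$
be the degree of the line subbundle of $E(L(M,N))$ spanned by $e_1$, and $d_2$
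the degree of the quotient. The quotient is given by projecting the lattice to
the second coordinate. Let $v$ be the second column of $W$. Work locally at one
point, with parameter $s$ and local ring still denoted by $O$.
\begin{itemize}
\item
At $z=-i$ the lattice $WO^2$ is generated by $s^{-a_i}e_1$ and $v$, and the
entries of $v$ have poles of orders $2a_i$ and $a_i$. It contains $O^2$, with
quotient cyclic of length $2a_i$ generated by $v$. The intermediate lattices
are $O^2+Os^{2a_i-x_i}v$ for $0\leq x_i\leq 2a_i$. The contribution to $d_2$ is
$(x_i-a_i)^+$, so the contribution to $d_1$ is $\min(x_i,a_i)$.
\item
At $z=j$ with $0<j<k$, the entries of $v$ vanish to orders $0$ and $b$, and
$WO^2=Ov+Os^{2b}e_2$. The intermediate lattices are $Ov+Os^{y_j}e_2$ for
$0\leq y_j\leq 2b$. The contribution to $d_2$ is $-\min(y_j,b)$, so the
contribution to $d_1$ is $-(y_j-b)^+$.
\item
At $z=0$ the intermediate lattices are $Ov+Os^{y_0-b}e_1$ for
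$b\leq y_0\leq 2b$, and only $d_1$ changes. At $z=k$ they are
$Oe_1+Os^{y_k}e_2$ for $0\leq y_k\leq b$, and only $d_2$ changes.
\end{itemize}
Thus $n=2kb$, and invariant pairs correspond to integer vectors $(x,y)$ in
these ranges. Along a path each coordinate goes from its lower to its upper
bound, in steps of at most $1$. With sums over $1\leq i\leq\ell$ and
$0\leq j\leq k$,
\begin{align*}
d_1&=\sum\min(x_i,a_i)-\sum(y_j-b)^+,\\
d_2&=\sum(x_i-a_i)^+-\sum\min(y_j,b)+b.
\end{align*}

Suppose there is a packing. For $h=1,\ldots,k$ in turn, do the following. In
$b$ steps raise the $x_i$ of the $h$-th group from $0$ to $a_i$, while raising
$y_{h-1}$ from $b$ to $2b$. In $b$ further steps raise these $x_i$ to $2a_i$,
while raising $y_h$ from $0$ to $b$. Each step adds $1$ to one $x_i$ and to one
$y_j$, and $d_1=d_2=0$ throughout. An extension of $\Oo$ by $\Oo$ on $\pp^1$ is
trivial, so all the defects vanish and $w=0$.

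Suppose now that $w<R$. We'll produce a packing. Take flags and a diagonal $d$
attaining $w$. Complete the diagonal to a path along the sides of the square
$0\leq i,j\leq n$. The added pairs have defect $|i-j|\leq|d|\leq w$, so the
defect is at most $w$ on the whole path. The subbundle gives $h^0\geq d_1$ and
the quotient gives $h^1\geq-d_2$. Hence $d_1-d_2\leq w$, and also
$|d_1+d_2|\leq w$. Explicitly,
\begin{gather}
\label{load}
\sum\min(x_i,2a_i-x_i)+\sum\min(y_j,2b-y_j)\leq b+w,\\
\label{balance}
\Big|\sum x_i-\sum y_j+b\Big|\leq w.
\end{gather}

For each $j$ with $0<j<k$ choose a moment when $y_j=b$. At that moment the
other terms of \eqref{load} add up to at most $w<b$, so no other $y_{j'}$
equals $b$. In particular the $k-1$ moments are distinct. Consider the $h$-th
of them in order of time. Exactly $h$ of the $y_{j'}$ exceed $b$, namely $y_0$
and those belonging to the earlier moments. Let $I_h$ be the set of $i$ with
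$x_i>a_i$.

Round $x_i$ to $2a_i$ for $i\in I_h$ and to $0$ otherwise. Round each $y_{j'}$
with $j'\neq j$ to the nearer of $0$ and $2b$. By \eqref{load} the total change
is at most $w$, so \eqref{balance} gives
$$
\Big|2\sum_{i\in I_h}a_i-2hb\Big|\leq 2w<2R.
$$
The left side is divisible by $2R$. Therefore $\sum_{i\in I_h}a_i=hb$ for
$h=1,\ldots,k-1$. The sets $I_h$ are increasing, so they define a packing.
\end{proof}

Given $\epsilon>0$, fix a positive integer $c$ with $c/(c+1)\geq 1-\epsilon$.
Start from any instance of the packing problem, put $n_0:=2kb$, and multiply
$b$ and all the $a_i$ by $R:=n_0^c$. The resulting $W$ is computed in
polynomial time. It has degree $n=n_0^{c+1}$, so $R\geq n^{1-\epsilon}$. With
part (1) of Theorem \ref{maintheorem}, the proposition gives the hardness
statements in part (3).

The width is $0$ exactly when there are invariant flags with $M_i\oplus N_i=X$
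for all $i$, which is to say complementary triangular forms. Here $A-Z=BC$ has
rank at most $2$. So we also get the hardness in Theorem \ref{others} (1).

\subsection{Splitting into two factors}

By the theorem of Bart, Gohberg, Kaashoek and Van Dooren \cite{BGKV}, a
factorization as in Theorem \ref{others} (2) exists if and only if there is an
invariant pair with $M\oplus N=X$ and $M,N\neq 0$. In view of Remark
\ref{anypair} we only have to construct suitable $A$ and $Z$ with disjoint
spectra.

Start from an instance of 3-SAT \cite{GareyJohnson} in variables $u_i$, with
distinct variables in each clause. Introduce two more variables $t$ and $f$.
Append $\neg t\vee f$ to every clause, and add the clauses $\neg f\vee u_i$ and
$\neg u_i\vee t$. A solution of the new formula is nonconstant exactly when $t$
is true and $f$ is false. So it has a nonconstant solution if and only if the
original formula is satisfiable. Number its variables $1,\ldots,v$ and its
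clauses $1,\ldots,h$. Identify an assignment with its set $S$ of true
variables.

A clause involves a set $\Gamma$ of at most five variables. It fails exactly
when $S\cap\Gamma=U$, where $U$ is the set of its negated variables, a nonempty
proper subset of $\Gamma$. There is a rational matrix indexed by $\Gamma$ whose
only vanishing principal minor is the one on $U$. Indeed, the principal minors
of a generic matrix are non-proportional irreducible polynomials. Each has
degree one in a diagonal entry, so rational points are Zariski dense in its
zero set. A fixed finite list of such matrices serves for all clauses.

Extend the matrix of clause $c$ by the identity to an invertible $v\times v$
matrix $T_c$. Its principal minor on $S$ is nonzero exactly when $S$ satisfies
the clause. Put $T_0:=I$.

Let $X$ be the sum of $h+1$ copies of $\cc^v$, with basis $e_{c,s}$ for
$0\leq c\leq h$ and $1\leq s\leq v$. Let $\xi_{c,s}$ be the linear form on the
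$c$-th summand given by row $s$ of $T_c$. These forms are a basis of the dual
space. Define
$$
Ae_{c,s}:=-s\,e_{c,s}+e_{c-1,s},\qquad
\xi_{c,s}\circ Z:=s\,\xi_{c,s}+\xi_{c+1,s},
$$
with terms out of range taken to be $0$.

Each eigenvalue has one Jordan block. So an $A$-invariant subspace is spanned
by the $e_{c,s}$ with $s\in S_c$, for some $S_0\supset\cdots\supset S_h$. A
$Z$-invariant subspace is cut out by the $\xi_{c,s}$ with $s\in S'_c$, for some
$S'_0\subset\cdots\subset S'_h$. The two are complementary exactly when, for
every $c$, the submatrix of $T_c$ with rows $S'_c$ and columns $S_c$ is square
and invertible. Comparing cardinalities shows that both sequences must be
constant, and $T_0=I$ shows that they must be equal. Hence the complementary
invariant pairs correspond to the solutions $S$, and those with $M,N\neq 0$ to
the nonconstant solutions. This proves the hardness in Theorem \ref{others}
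(2).

\subsection{Quadratic matrix equations}

Recall the description of solutions by standard pairs \cite{GLR}. Suppose $J$
is an operator on a space $Y$, and $V:Y\rightarrow\cc^r$ is a linear map such
that $(V,VJ):Y\rightarrow\cc^{2r}$ is bijective. Define $P_0,P_1$ by
$VJ^2+P_1VJ+P_0V=0$. This bijection turns $J$ into the companion matrix
$\left(\begin{smallmatrix}0&I\\-P_0&-P_1\end{smallmatrix}\right)$, which
preserves the graph of $T$ exactly when $T^2+P_1T+P_0=0$. So the equation is
solvable if and only if $V$ is bijective on some $J$-invariant subspace.

Satisfiability is NP-complete for formulas with two or three variables in each
clause and at most three occurrences of each variable \cite{Tovey}. After
eliminating pure literals, every literal occurs in at most two clauses. Let $U$
be a vector space with a basis vector $e_i$ for each variable and $c_j$ for
each clause. Number the literals $\ell=1,2,\ldots$. To a literal $\ell$ of the
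$i$-th variable attach a Jordan chain $y_{\ell,0},y_{\ell,1},\ldots$ of $J$
with eigenvalue $\lambda_{\ell}:=5\ell$, starting with the eigenvector. Its
length and its images under a map $V_1$ to $U$ are given by
$$
(e_i),\qquad(e_i,\ c_j),\qquad\mbox{or}\qquad(e_i,\ c_j-c_k,\ c_k),
$$
according as $\ell$ occurs in no clause, in clause $j$ only, or in clauses $j$
and $k$. Let $Y_1$ be the direct sum of these Jordan blocks.

\begin{lemma}
The map $(V_1,V_1J):Y_1\rightarrow U\oplus U$ is surjective.
\end{lemma}
\begin{proof}
Suppose $\alpha V_1+\beta V_1J=0$ for linear forms $\alpha,\beta$ on $U$.
Evaluating on the eigenvectors of the two literals of a variable gives
$\alpha(e_i)=\beta(e_i)=0$. Put
$p_j(\lambda):=\alpha(c_j)+\lambda\beta(c_j)$. The other vectors of the chain
of $\ell$ give $p_j(\lambda_{\ell})=0$ in the case of one occurrence, and
$p_j(\lambda_{\ell})=p_k(\lambda_{\ell})=\beta(c_k)-\beta(c_j)$ in the case of
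two. With $m:=\max|\beta(c_j)|$ we thus have $|p_j(\lambda_{\ell})|\leq 2m$
whenever $\ell$ occurs in clause $j$. Subtracting the values for two literals
of a clause attaining the maximum gives $5m\leq 4m$. So $\beta=0$, and then
$\alpha=0$.
\end{proof}

Let $Y'$ be the kernel of this map and $s:=\dim Y'$. The span $Y_0$ of the
eigenvectors $y_{\ell,0}$ is mapped injectively, so $Y_0\cap Y'=0$. Choose
$\theta:Y_1\rightarrow\cc^s$, defined over $\qq$, that vanishes on $Y_0$ and is
bijective on $Y'$. Put $Y:=Y_1\oplus\cc^s$, extend $J$ by $0$ on the second
summand, and define
$$
V(y,u):=(V_1y,\ \theta J^{-1}y+u)\in U\oplus\cc^s.
$$
Then $VJ(y,u)=(V_1Jy,\theta y)$. So $(V,VJ)$ is injective, and bijective by
counting dimensions. All of this is computed in polynomial time.

An invariant subspace $M$ is the sum of initial segments of the chains and a
subspace of $\cc^s$. Suppose $V$ is bijective on $M$. The eigenvectors of two
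opposite literals have the same image, so they are not both in $M$. Hence some
assignment makes true all the literals whose eigenvectors are in $M$. The
coordinate along $c_j$ is nonzero on $V(M)$, so one of these literals occurs in
clause $j$. The formula is satisfied.

Conversely take a satisfying assignment. Form the graph whose vertices are the
clauses and whose edges are the true literals occurring twice. Let $M$ be
spanned by $\cc^s$, the eigenvectors of all true literals, and the following
vectors. For an isolated vertex take $y_{\ell,1}$, with $\ell$ a true literal
of that clause. For any other component take $y_{\ell,1}$ for the edges of a
spanning tree, and $y_{\ell,2}$ for one of these edges. The chosen vectors of
$Y_1$ go under $V_1$ to a basis of $U$. So $M$ is invariant and $V$ is
bijective on it. This proves the hardness in Theorem \ref{others} (3).

\begin{remark}
The size $3$ can't be lowered: when all the Jordan blocks have size at most $2$
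the equation always has a solution \cite{Krupnik}.
\end{remark}

\section{Certificates}
\label{certificates}

It remains to show that our problems are in NP. Two points need attention.
Invariant flags can vary in families, and the eigenvalues can generate a field
of exponential degree.

\subsection{Flags invariant under a nilpotent matrix}

The following parametrization is modeled on Steinberg's description of the
components of the variety of invariant flags \cite{Steinberg}.

\begin{lemma}
\label{parametrize}
Let $J$ be a nilpotent Jordan matrix of size $m$, and fix a $J$-invariant
complete flag. There is an $m\times m$ matrix $g(\tau)$ of polynomials, of
degree at most $m^2+1$ in at most $2m^2$ variables, such that:
\begin{itemize}
\item whenever $g(\tau)$ is invertible, $g(\tau)^{-1}Jg(\tau)$ is upper
triangular;
\item for some complex $\tau$, the initial columns of $g(\tau)$ span the given
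flag;
\item for integer $\tau$, the matrix $g(\tau)$ is integral, of bit size
polynomial in $m$ and the bit size of $\tau$.
\end{itemize}
\end{lemma}
\begin{proof}
The $V_k:=\ker J^k$ are coordinate subspaces. Let $\mathfrak p$ be the algebra
of matrices preserving them, and $\mathfrak u\subset\mathfrak p$ the ideal of
those sending each $V_k$ into $V_{k-1}$. The commutant of $J$ lies in
$\mathfrak p$, and has dimension
$\sum(\dim V_k/V_{k-1})^2=\dim\mathfrak p-\dim\mathfrak u$. Hence
$[J,\mathfrak p]=\mathfrak u$.

By the Bruhat decomposition the given flag is $g_0F$, with $g_0\in\mathfrak p$
invertible and $F$ a flag of coordinate subspaces. The $Y\in\mathfrak u$
preserving $F$ form a coordinate subspace of the space of matrices. It contains
$Y_0:=g_0^{-1}Jg_0$. For $Y$ in this subspace consider
$$
\Phi_Y:\mathfrak p\rightarrow\mathfrak u,\qquad \Phi_Y(g):=Jg-gY.
$$
Since $\Phi_{Y_0}(hg_0)=[J,h]g_0$, the map $\Phi_{Y_0}$ is surjective. Fix a
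minor of size $\dim\mathfrak u$ that is nonzero at $Y_0$. Cramer's rule gives
vectors $g_i(Y)\in\ker\Phi_Y$, whose entries are zero or signed minors of
$\Phi_Y$, and which span the kernel at $Y_0$. Put $\tau:=(Y,c)$ and
$g(\tau):=\sum c_ig_i(Y)$. This takes the value $g_0$, and
$g(\tau)^{-1}Jg(\tau)=Y$ preserves $F$ whenever it is defined. Finally permute
the columns so that $F$ becomes the standard flag.
\end{proof}

\subsection{Verification}

\begin{proposition}
\label{inNP}
The following problem is in NP. Given $n\times n$ matrices $A,Z$ and a list of
triples $(i,j,k)$, decide whether there are invariant flags as in \eqref{width}
with $\dim(M_i+N_j)\geq k$ for every triple.
\end{proposition}
\begin{proof}
After rescaling, $A$ and $Z$ are integral, so their eigenvalues are algebraic
integers. Factoring over $\qq$ and the exact Jordan form are computable in
polynomial time \cite{LLL,Cai}. Thus for each irreducible factor $\phi$ of the
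characteristic polynomial of $A$ we get a matrix $S_{\phi}(t)$ over $\zz[t]$
and a nilpotent Jordan matrix $J_{\phi}$ with the following property. For every
root $\lambda$ of $\phi$, the columns of $S_{\phi}(\lambda)$ are a basis of the
generalized eigenspace, in which $A-\lambda$ has matrix $J_{\phi}$.

For each $\lambda$ choose an invertible $g_{\lambda}$ with
$g_{\lambda}^{-1}J_{\phi}g_{\lambda}$ upper triangular. Then choose a shuffle
of the lists of columns of the $S_{\phi}(\lambda)g_{\lambda}$. The initial
segments of the resulting basis span an $A$-invariant flag. Every invariant
flag arises in this way, because an invariant subspace is the sum of its parts
in the generalized eigenspaces. Do the same for $Z$. For each triple choose a
$k\times k$ minor of the matrix formed by the basis vectors of $M_i$ and $N_j$.
Let $\Delta$ be the product of these minors. The answer is yes exactly when
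$\Delta\neq 0$ for some choices.

Suppose this is so. Replace each $g_{\lambda}$ by the matrix of Lemma
\ref{parametrize} for its flag, in separate variables. Then
$\Delta\prod\det g_{\lambda}$ becomes a nonzero polynomial, of degree $D$
bounded polynomially in the size of the input. It is nonzero at some point with
coordinates in $\{0,\ldots,D\}$. So we may assume that the $g_{\lambda}$ are
integer matrices of polynomial bit size.

Now $\Delta$ is a nonzero algebraic integer, and one of its Galois conjugates
$\sigma(\Delta)$ has absolute value at least $1$. (Conjugates are used in a
similar way by Chen and Kao \cite{ChenKao}.) But $\sigma(\Delta)$ is the value
of $\Delta$ for the choices in which the data attached to $\lambda$ are
attached to $\sigma(\lambda)$ instead. So we may assume $|\Delta|\geq 1$.

The certificate consists of these choices, the eigenvalues being named by
rational approximations that isolate them. The conditions on the $g_{\lambda}$
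are checked exactly. As a function of the eigenvalues, $\Delta$ is a product of
determinants whose entries are integer polynomials of polynomial degree and bit
size. Its derivatives near the eigenvalues are therefore at most exponential in
a polynomial of the input size. Roots can be approximated to polynomially many
bits in polynomial time \cite{Pan}, so we can compute $\Delta$ with error less
than $1/4$. Accept if the result has absolute value greater than $1/2$. This
never happens when $\Delta=0$, and always happens when $|\Delta|\geq 1$.
\end{proof}

The first problem of Theorem \ref{others} is the case of the triples $(i,i,n)$
for all $i$. Every invariant subspace belongs to an invariant complete flag. So
for the second problem we guess $0<i<n$ and use the single triple $(i,i,n)$.
The Riccati equation says that the graph of $T$ is invariant under the block
matrix $H=(H_{ab})$. It is solvable when $H$ has an invariant subspace
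complementary to the second summand. This is again a single triple, with $A=H$
and with $Z$ a single Jordan block whose unique invariant flag contains that
summand. Theorem \ref{others} follows.

Finally, \eqref{index} gives $\dft(M_i,N_j)=d+2(n-\dim(M_i+N_j))$ on the
diagonal $d$. Once $d$ has been guessed, the condition $w(A,Z)\leq m-n$ is an
instance of Proposition \ref{inNP}. By the formula of part (1), deciding
whether $\delta_q(W)\leq m$ is therefore in NP. All three parts of Theorem
\ref{maintheorem} are now proved.

\end{document}
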